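# Moment-angle manifolds with Massey products of exactly prescribed orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $l$ and every nonempty finite set $S\subset\{3,4,\dots\}$ we construct an $l$-connected moment-angle manifold over a simple polytope that has a nontrivial $k$-fold Massey product, $k\ge3$, if and only if $k\in S$. For $k\in S$ the product can be taken strictly defined and indecomposable. The cohomology ring is that of a connected sum of products of two spheres. We also show that Katthän's bound on the order of the Massey products needed to test the Golod property is sharp in every regularity at least $5$.

## 1. Introduction

Throughout, $\Bbbk$ is $\mathbb Z$ or a field, and Massey products are formed from homogeneous classes of positive degree. A defined Massey product is *nontrivial* if it does not contain $0$, and *strictly defined* if it has exactly one element. We write $\mathcal Z_K$ for the moment-angle complex of a simplicial complex $K$. For a simple polytope $P$ with nerve complex $K_P$, the space $\mathcal Z_P=\mathcal Z_{K_P}$ is a smooth closed manifold.

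### Previous results

Limonchenko [L, Theorem 3.6] proved that for all $l,r\ge2$ some $l$-connected $\mathcal Z_P$ has a nontrivial strictly defined $r$-fold Massey product. His product is decomposable, and his manifolds also have nontrivial Massey products of every lower order [L, Theorem 4.1].

Buchstaber and Limonchenko obtained highly connected examples with nontrivial strictly defined products of all orders in a given finite list ([BL]; see [LM, §6]). Grbić and Linton [GL] gave general constructions of nontrivial products of any order. The constructions of [L] and [GL] are the ones used in the recent applications [Su, IN]. These theorems produce Massey products but do not exclude others. The survey [LM, §6] records a partial exclusion: a polytope with a nontrivial $4$-fold product and no nontrivial triple product *of classes of degree three*.

A ring satisfies $(B_r)$ if all Massey products of orders $2,\dots,r$ in its Koszul homology are defined and equal to $\{0\}$. It is Golod if this holds for all $r$. Katthän [K, Theorem 3.1] found a monomial ring satisfying $(B_2)$ but not $(B_3)$. He raised the question of bounding the order that must be tested, and proved that a monomial ring $R$ is Golod if it satisfies $(B_r)$ for $r=\max(2,\operatorname{reg}R-2)$ [K, Theorem 4.1]. I know of no earlier monomial ring that satisfies $(B_3)$ and is not Golod.

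### New results

**Theorem A.** *Let $l\ge2$ and let $S\subset\{3,4,\dots\}$ be finite and nonempty. There is a simple polytope $P$ such that $\mathcal Z_P$ is $l$-connected and the following hold for every $\Bbbk$.*

1. *If $k\ge3$ and $k\notin S$, every defined $k$-fold Massey product in $H^*(\mathcal Z_P;\Bbbk)$ contains $0$.*
2. *If $r\in S$, there is a nontrivial strictly defined $r$-fold Massey product in $H^*(\mathcal Z_P;\Bbbk)$, and its value is indecomposable.*
3. *The ring $H^*(\mathcal Z_P;\Bbbk)$ is isomorphic to the cohomology ring of a connected sum of products of two spheres.*

Finiteness of $S$ is necessary: $\mathcal Z_P$ is $2$-connected, so a nontrivial $k$-fold product has degree at least $2k+2$. Thus Theorem A determines exactly which nonempty sets of orders occur.

These manifolds are not formal, so they are not even rationally equivalent to the connected sums in (3). In contrast, for three-dimensional $P$ the cohomology ring does detect whether $\mathcal Z_P$ is a connected sum of sphere products [KP].

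The proof rests on the constructions behind two further theorems.

**Theorem B.** *For every $r\ge3$ there is a simplicial complex $X_r$ on $4r-2$ vertices whose Stanley–Reisner ring, over any field, has regularity $r+2$ and satisfies $(B_{r-1})$ but not $(B_r)$.*

So Katthän's bound is sharp in every regularity at least $5$, and there is no bound independent of the ring.

Let $A$ be a commutative differential graded algebra (dga) that is free of finite rank over $\Bbbk$. Let $A^\vee$ be the dual dg module, graded by $(A^\vee)^i=\operatorname{Hom}(A^{n-i},\Bbbk)$. The square-zero extension
$$\mathcal P_n(A)=A\oplus A^\vee$$
is the *Poincaré dualization* of $A$, studied in [MSZ]. A *trivial algebra* is a graded free module of finite rank with zero differential and zero product. Let $R(K)=\Bbbk\oplus R^+(K)$ be the standard finite model of $\mathcal Z_K$, recalled in §2.

**Theorem C.** *Let $K$ be a simplicial complex without ghost vertices that is not a simplex, and let $N\ge2$. There are a trivial algebra $Y$ and simple polytopes $P$ of arbitrarily large dimension, independent of $\Bbbk$, such that:*

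1. *$K$ is a full subcomplex of $K_P$, and every other minimal non-face of $K_P$ has at least $N$ vertices;*
2. *$C^*(\mathcal Z_P;\Bbbk)$ is quasi-isomorphic as a dga to $\mathcal P_n\bigl(\Bbbk\oplus(R^+(K)\times Y)\bigr)$, where $n=\dim\mathcal Z_P$.*

It is well known that every complex is a full subcomplex of a polytopal sphere. The new point is (2), which controls the whole cochain algebra of the manifold.

## 2. Preliminaries

### 2.1. The model

For a complex $K$ on an ordered set $V$, put
$$R(K)=\Lambda[u_q:q\in V]\otimes\Bbbk[K]\big/(v_q^2,\,u_qv_q),\qquad du_q=v_q,$$
with $\deg u_q=1$ and $\deg v_q=2$. A basis consists of the monomials $v_\sigma u_{J\setminus\sigma}$ with $\sigma\subset J\subset V$ and $\sigma\in K$. We call $J$ the *multidegree* and $|\sigma|$ the *weight*. The ideal $R^+(K)$ is spanned by the monomials with $J\neq\varnothing$.

We use the following known facts.

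- The multidegree $J$ part of $R(K)$ is the augmented cochain complex of the full subcomplex $K_J$. Its cohomology in weight $w$ is $\widetilde H^{w-1}(K_J)$. The projection from the Koszul complex of $\Bbbk[K]$ to $R(K)$ is a quasi-isomorphism [BP, §3.2]. Over a field, $\operatorname{reg}\Bbbk[K]$ is therefore the largest weight of a nonzero class.
- The dgas $R(K)$ and $C^*(\mathcal Z_K;\Bbbk)$ are quasi-isomorphic [F, Theorems 1.1 and 2.1]. Quasi-isomorphisms preserve Massey products as sets [May, Theorem 1.5].
- If every minimal non-face has more than $s\ge 1$ vertices, then $\mathcal Z_K$ is $2s$-connected [BP, §4.3].

We write $\simeq$ for a zigzag of dga quasi-isomorphisms. All zigzags constructed below consist of commutative dgas that are free of finite rank.

Call a family $\mathcal F$ of subsets of $J$ *convex* if $\sigma\subset\rho\subset\tau$ and $\sigma,\tau\in\mathcal F$ imply $\rho\in\mathcal F$. Let $C(\mathcal F)$ be the complex with basis $v_\sigma u_{J\setminus\sigma}$, $\sigma\in\mathcal F$, in which all other monomials are set to zero.

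**Lemma 2.1.** *Let $\mathcal F$ be convex and closed under deleting the element $q\in J$. Put $\mathcal F^q=\{\sigma\in\mathcal F:\sigma\cup q\notin\mathcal F\}$. Then $C(\mathcal F^q)$ is a subcomplex of $C(\mathcal F)$, and the inclusion is a quasi-isomorphism.*

*Proof.* By convexity, $\mathcal F^q$ is upward closed in $\mathcal F$. The remaining sets are paired by $\sigma\leftrightarrow\sigma\cup q$, so the quotient is the cone of an isomorphism. ∎

Suppose $K$ has no ghost vertices. Let $N(K)\subset R^+(K)$ be spanned by the monomials with $\sigma\ne\varnothing$ and $\sigma\ne\{\min J\}$. This is a non-unital sub-dga contained in the ideal $(v_q:q\in V)$. In each multidegree the quotient $R^+(K)/N(K)$ is a two-term acyclic complex. Hence
$$N(K)\hookrightarrow R^+(K)\quad\text{is a quasi-isomorphism.}\tag{2.1}$$

Given positive integers $s=(s_q)$, the *multiwedge* $K(s)$ of [BBCG] is obtained by substituting $v_q\mapsto v_{q1}\cdots v_{qs_q}$ in the Stanley–Reisner ideal. Together with $u_q\mapsto u_{q1}v_{q2}\cdots v_{qs_q}$, this gives a dga map
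$$R(K)\longrightarrow R(K(s)),\tag{2.2}$$
where the source is regraded by $\deg v_q=2s_q$ and $\deg u_q=2s_q-1$. It is a quasi-isomorphism, since it induces the change-of-rings map on $\operatorname{Tor}$ for a flat extension of polynomial rings.

### 2.2. Tree operations and Massey products

Let $A$ be a dga, possibly non-unital, such that $A$ and $H=H(A)$ are free of finite rank. Choose a *contraction*: chain maps $\iota:H\to A$ and $\pi:A\to H$ inducing the identity on cohomology, and a homotopy $h$, with
$$1-\iota\pi=dh+hd,\qquad h\iota=0,\quad \pi h=0,\quad h^2=0.$$

A planar binary rooted tree with $k\ge2$ leaves defines a *tree operation* $H^{\otimes k}\to H$. One puts $\iota$ at the leaves, the product at the vertices, $h$ on the $k-2$ internal edges, and $\pi$ at the root. The homotopy transfer theorem [GLS, Mar] gives an $A_\infty$-structure on $H$ in which $m_1=0$ and $m_k$ is a signed sum of these operations. It also gives $A_\infty$-morphisms $H\to A$ and $A\to H$ extending $\iota$ and $\pi$.

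We recall how this structure computes entire Massey products. In an $A_\infty$-algebra, a *defining system* for $(\alpha_1,\dots,\alpha_k)$ assigns to each interval $I\subsetneq[k]=\{1,\dots,k\}$ an element $c_I$ of degree $1+\sum_{i\in I}(\deg\alpha_i-1)$. The element $c_{\{i\}}$ must represent $\alpha_i$, and
$$F_I:=\sum\pm\, m_t(c_{I_1},\dots,c_{I_t})\tag{2.3}$$
must vanish for all $I\neq[k]$. The sum is over the decompositions of $I$ into $t\ge1$ consecutive intervals, with $c_{[k]}=0$. The signs are those that become $+$ in the bar construction. The *value* of the system is the class of $F_{[k]}$.

For a dga this is the usual definition. Writing $c_{ij}=c_{[i,j]}$ and $\bar c=(-1)^{\deg c}c$, the equations are $dc_{ij}=\sum_t\bar c_{it}c_{t+1,j}$.

An $A_\infty$-morphism $\Phi$ carries defining systems to defining systems and values to values. Indeed, the element $G_I=\sum[c_{I_1}|\cdots|c_{I_t}]$ of the bar construction has differential $[F_I]$. Its image $\Phi(G_I)$ has the same form, with $c'_I$ the length-one component of $\Phi(G_I)$. The extra component $c'_{[k]}$ changes $F'_{[k]}$ only by a coboundary.

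Applying this in both directions shows that **the Massey products of $A$ equal, as sets, those defined by (2.3) in $(H,m_k)$.**

## 3. A complex whose first Massey product has order $r$

Fix $r\ge3$. Let $U=U_1\sqcup\dots\sqcup U_r$, where
$$U_1=\{a_1,\dots,a_r\},\qquad U_i=\{x_i,y_i\}\quad(2\le i\le r).$$
For $T\subset[r]$, put $U_T=\bigcup_{i\in T}U_i$. For a finite set $T$ of positive integers, let $j(T)$ be the largest $j\ge0$ with $[j]\subset T$.

For $1\le j\le r-1$, let $G^j$ be the graph on $U$ with the following edges:

- $x_ia_{i-1}$ and $x_ia_i$, for $2\le i\le r$;
- $y_iy_b$ and $y_ix_b$, for $b<i$;
- $y_ia_b$, if $b<i$ or $b>j$;
- $a_ba_{b'}$, for distinct $b,b'>j$.

Let $G^0$ be $G^1$ together with all edges $y_ix_b$, $b\ne i$. Let $G^r$ be the Hamiltonian cycle
$$a_1,\ x_2,\ a_2,\ x_3,\ \dots,\ x_r,\ a_r,\ y_2,\ y_3,\ \dots,\ y_r,\ a_1 .$$
Then $G^0\supset G^1\supset\dots\supset G^r$. Write $G_T=G^{j(T)}[U_T]$ for the subgraph of $G^{j(T)}$ induced on $U_T$.

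**Definition.** The complex $X_r$ has vertex set $V_r=[r]\sqcup U$. For $T\subset[r]$ and $\sigma\subset U$, the set $T\sqcup\sigma$ is a face if and only if $\sigma\cap U_T$ is a clique of $G_T$.

This is a simplicial complex because the graphs $G^j$ decrease. It has $4r-2$ vertices and no ghost vertices.

**Lemma 3.1.** *For $T\subsetneq[r]$ the graph $G_T$ is chordal. It is connected if moreover $|T|\ge2$.*

*Proof.* Put $j=j(T)$. A vertex lies on no induced cycle of length at least four if its neighbours form a clique, or if it is adjacent to all other vertices. Such vertices may be deleted when testing chordality.

If $j=0$, then $1\notin T$. The $y_i$ form a clique, and the neighbours of $x_b$ are the $y_i$ with $i\ne b$. Both claims follow.

Let $j\ge1$. Since $j+1\notin T$, it suffices for chordality to treat $G^j[U\setminus U_{j+1}]$. Delete vertices in the following order.

1. Delete the $x_i$ with $i\ge j+2$. The neighbours of $x_i$ are $a_{i-1}$, $a_i$ and the $y_b$ with $b>i$, and these form a clique.
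2. Delete the $y_i$ with $i\ge j+2$. Each is adjacent to all remaining vertices.
3. For $i=j,j-1,\dots,2$, delete $a_i$, then $x_i$, then $y_i$. At the time of deletion, $a_i$ has the single neighbour $x_i$, the vertex $x_i$ has the single neighbour $a_{i-1}$, and $y_i$ is adjacent to all remaining vertices.

What remains is the isolated vertex $a_1$ and the clique $\{a_{j+1},\dots,a_r\}$. So the graph is chordal.

If $|T|\ge2$, let $t=\max T$, so that $t\ge\max(2,j)$. The vertex $y_t$ is adjacent to every other vertex of $G_T$ except $x_t$ and possibly $a_t$. The path $a_{t-1},x_t,a_t$ connects these two to the rest. ∎

**Lemma 3.2.** *Let $J=T\sqcup W\ne\varnothing$, with $T\subset[r]$ and $W\subset U$. Let $H_J$ be the cohomology of $R(X_r)$ in multidegree $J$. Then $H_J$ is free, and:*

1. *$H_J=0$ unless $W\subset U_T$.*
2. *If $J\ne V_r$, then $H_J$ is concentrated in weight $|T|+1$.*
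3. *If $W=U_T$ and $2\le|T|\le r-1$, then $H_J=0$.*
4. *$H_{V_r}\cong\Bbbk$ lies in weight $r+2$. For any edge $e$ of $G^r$, the monomial $v_{[r]}v_eu_{U\setminus e}$ represents a generator.*

*Proof.* Let $T_0=\{i:W\cap U_i\ne\varnothing\}$. Let $\mathcal F$ consist of the faces $T'\sqcup\sigma\subset J$ with $T'\supset T_0$. Then $C(\mathcal F)$ is a subcomplex of the multidegree $J$ part of $R(X_r)$.

Filter the quotient by $|T'|$. The graded pieces are sums of complexes with a fixed $T'\not\supset T_0$. Each is acyclic by Lemma 2.1, since a vertex of $W\setminus U_{T'}$ can be added to any face in it. Thus $H_J=H(C(\mathcal F))$. If $T_0\not\subset T$, then $\mathcal F$ is empty, which proves (1).

Write $\operatorname{Cl}G$ for the clique complex of $G$. If $G$ is chordal, every component of $\operatorname{Cl}G$ is contractible.

Suppose $T=T_0$. Then $C(\mathcal F)$ is $v_T$ times the augmented cochain complex of $\operatorname{Cl}G_T[W]$. If $J=V_r$, the graph is the cycle $G^r$, which gives (4). Otherwise the graph is nonempty and chordal, either by Lemma 3.1 or because it is a proper induced subgraph of a cycle. So only the free module $\widetilde H^0$ occurs, in weight $|T|+1$. It vanishes in case (3), by Lemma 3.1.

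Suppose $T\supsetneq T_0$, and let $t=\max(T\setminus T_0)$. Consider $T_0\subset T'\subset T\setminus t$. The inequality $j(T'\cup t)\ne j(T')$ forces $[t-1]\subset T'$, and hence $T'=T\setminus t$. Therefore
$$\mathcal F^t=\bigl\{(T\setminus t)\sqcup\sigma:\ \sigma\in\operatorname{Cl}G_{T\setminus t}[W]\setminus\operatorname{Cl}G_T[W]\bigr\}.$$
By Lemma 2.1, $H_J$ is the cohomology of the pair $(\operatorname{Cl}G_{T\setminus t}[W],\operatorname{Cl}G_T[W])$.

Here $W\ne U$, so both graphs are chordal, and they have the same vertices. The relative cohomology is therefore free and concentrated in degree $1$. This corresponds to weight $(|T|-1)+2=|T|+1$. ∎

Fix a generator $\omega_r$ of $H_{V_r}$. Choose a contraction of $R^+(X_r)$ separately in each multidegree, so that $\iota$ and $\pi$ preserve weight and $h$ lowers it by one.

**Proposition 3.3.** *Every tree operation on $H(R^+(X_r))$ with $k\ne r$ leaves is zero.*

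*Proof.* Suppose an operation is nonzero on classes of multidegrees $J_b=T_b\sqcup W_b$, $1\le b\le k$. These sets are nonempty and pairwise disjoint, so none equals $V_r$. By Lemma 3.2(2), the output has weight
$$\sum_b(|T_b|+1)-(k-2)=\Bigl|\bigcup_bT_b\Bigr|+2 .$$
By the same statement, its multidegree must be $V_r$.

So the $T_b$ partition $[r]$ and the $W_b$ partition $U$. Since $W_b\subset U_{T_b}$ by Lemma 3.2(1), we get $W_b=U_{T_b}$. Each $T_b$ is nonempty and proper, so Lemma 3.2(3) gives $|T_b|=1$. Hence $k=r$. ∎

**Proposition 3.4.** *There are classes $\alpha_1,\dots,\alpha_r\in H(R^+(X_r))$ with $m_r(\alpha_1,\dots,\alpha_r)=\pm\omega_r$.*

*Proof.* We exhibit a defining system in $R(X_r)$. For $f:U\to\Bbbk$, consider the odd derivation $\delta_f=\sum_qf(q)v_q\partial_q$ of the free algebra on the $u_q$ and $v_q$, $q\in U$. Here $\partial_q=\partial/\partial u_q$. Then $d=\delta_1$, and
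$$\delta_g\delta_f=\sum_{q<q'}\bigl(g(q)f(q')-g(q')f(q)\bigr)v_qv_{q'}\partial_q\partial_{q'}.\tag{3.1}$$
We compute in the free algebra and then project to $R(X_r)$. There $v_Tv_qv_{q'}=0$ whenever $q,q'\in U_T$ are not adjacent in $G_T$.

Let $f_1$ be the indicator function of $\{a_1\}$. For $2\le j\le r-1$, let $f_j$ be the indicator function of $\{a_j,x_j\}$. For $2\le i\le r$, let $g_i$ be minus the indicator function of $\{x_i\}$. Put $e_i=u_{U_i}$ and
$$
\begin{aligned}
c_{1j}&=v_{[j]}\,\delta_{f_j}(e_1\cdots e_j)&&(1\le j\le r-1),\\
c_{ii}&=v_i\,\delta_{g_i}(e_i)&&(2\le i\le r),\\
c_{ij}&=0&&(2\le i<j\le r).
\end{aligned}
$$

By (3.1), all $c_{ii}$ are cocycles, because $a_1$ is isolated in $G_{\{1\}}$ and $x_i$ is isolated in $G_{\{i\}}$. For $i\ge2$ we have $c_{ii}c_{i+1,i+1}=0$, because $x_ix_{i+1}$ is never an edge. This verifies the equations for $c_{ij}$ with $i\ge2$.

For $2\le j\le r$, the Leibniz rule gives
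$$\bar c_{1,j-1}c_{jj}=v_{[j]}\,\delta_{g_j}\delta_{f_{j-1}}(e_1\cdots e_j).\tag{3.2}$$
The remaining equations are $dc_{1j}=\bar c_{1,j-1}c_{jj}$ for $2\le j\le r-1$. By (3.1), they hold if every edge $qq'$ of $G_{[j]}$ satisfies
$$f_j(q')-f_j(q)=g_j(q)f_{j-1}(q')-g_j(q')f_{j-1}(q).$$
The only edges of $G_{[j]}$ that meet $\{a_j,x_j\}$ are $x_ja_j$ and $x_ja_{j-1}$. For $(q,q')=(x_j,a_{j-1})$ both sides equal $-1$. On every other edge both sides vanish.

So we have a defining system. Its value is (3.2) for $j=r$. The only edge of $G^r$ that contributes is $x_ra_{r-1}$, so the value is $\pm\omega_r$ by Lemma 3.2(4).

Put $\alpha_i=[c_{ii}]$. By Proposition 3.3 and (2.3), the only element of $\langle\alpha_1,\dots,\alpha_r\rangle$ is, up to sign, $m_r(\alpha_1,\dots,\alpha_r)$. ∎

**Proof of Theorem B.** By Proposition 3.3, $m_k=0$ on $H(R^+(X_r))$ for $k<r$. By (2.3), all Massey products of order less than $r$ are defined and equal to $\{0\}$. Proposition 3.4 gives a nonzero one of order $r$. All maps used are also homogeneous for the homological grading, which counts the factors $u_q$, so these statements hold in Koszul homology. By Lemma 3.2, the largest weight is $r+2$. ∎

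## 4. From complexes to polytopes

### 4.1. Adding vertices without adding products

In the next lemma, the complexes $L_t$ with $t>0$ may have ghost vertices or no faces at all. An *interval* of sets is a family $[\rho,\tau]=\{\sigma:\rho\subset\sigma\subset\tau\}$.

**Lemma 4.1.** *Let $L_0\supset L_1\supset\dots\supset L_M$ be complexes on $V$, where $L_0$ has no ghost vertices. Suppose that each $L_{t-1}\setminus L_t$ is empty or an interval. Define a complex $L'$ on $V\sqcup\{w_1,\dots,w_M\}$ by*
$$\sigma\sqcup\{w_i:i\in T\}\in L'\iff\sigma\in L_{j(T)}.$$
*Then $R^+(L')\simeq R^+(L_0)\times Y$ for a trivial algebra $Y$.*

*Proof.* Let $E_t\subset R(L')$ be spanned by the monomials
$$v_{w_1}\cdots v_{w_{t-1}}u_{w_t}\cdot v_\sigma u_{J\setminus\sigma},\qquad\sigma\in L_{t-1}\setminus L_t,\quad\sigma\subset J\subset V.$$

In a multidegree whose last new vertex is $w_t$, apply Lemma 2.1 with $q=w_t$. A face in this multidegree fails to extend by $w_t$ exactly when $T=[t-1]$ and $\sigma\in L_{t-1}\setminus L_t$. Together with (2.1), this shows that
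$$E=N(L_0)\oplus\bigoplus_tE_t\hookrightarrow R^+(L')$$
is a quasi-isomorphism. Each $E_t$ is an $R(L_0)$-submodule. Also $E_tE_{t'}=0$, since all the multidegrees involved contain $w_1$. So $E$ is a sub-dga.

Suppose $L_{t-1}\setminus L_t=[\rho,\tau]$. Let $E_t'\subset E_t$ be spanned by the monomials for which $J$ meets $\tau\setminus\rho$. This is a dg ideal of $E$. It is acyclic by Lemma 2.1, applied with $q\in J\cap(\tau\setminus\rho)$.

The quotient $E_t/E_t'$ is spanned by monomials with $\sigma=\rho$, which all have the same weight. Hence the differential and every $v_q$, $q\in V$, act on it as zero. In particular $N(L_0)$ annihilates it. Therefore $E/\bigoplus_t E'_t=N(L_0)\times Y$, where $Y=\bigoplus_t E_t/E_t'$ is trivial. ∎

### 4.2. Sweeping by hyperplanes

For a closed polyhedron $D\subset\mathbb R^d$ and affine functions $f=(f_q)_{q\in V}$, define the simplicial complex
$$K(D,f)=\{\sigma\subset V:\text{ no }p\in D\text{ satisfies }f_q(p)\le0\text{ for all }q\notin\sigma\}.$$
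Call a finite family of affine functions *generic* if:

- **(G1)** the linear parts are rational, and any at most $d$ distinct linear parts are linearly independent (equal linear parts are allowed);
- **(G2)** the constant terms are linearly independent over $\mathbb Q$.

**Proposition 4.2.** *Let $K$ and $N$ be as in Theorem C. There are $d\ge1$ and a generic family $f$ such that $K'=K(\mathbb R^d,f)$ has the following properties. It contains $K$ as a full subcomplex, all its other minimal non-faces have at least $N$ vertices, and $R^+(K')\simeq R^+(K)\times Y$ with $Y$ trivial.*

*Proof.* We first realize $K$ on a simplex $D$. We then remove the inequalities defining $D$ one at a time.

**Step 1: realization on a simplex.** List the minimal non-faces of $K$ as $\sigma_0,\dots,\sigma_d$, repeating one if necessary to make $d\ge1$. Take a simplex $D=\{g_0\le0,\dots,g_d\le0\}\subset\mathbb R^d$ with vertices $p_0,\dots,p_d$. Define $f_q(p_a)=d+1$ if $q\in\sigma_a$, and $f_q(p_a)=-1$ otherwise.

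Every $p\in D$ has some barycentric coordinate, say the $a$-th, at least $1/(d+1)$. Then $f_q(p)\ge1/(d+1)$ for all $q\in\sigma_a$. At $p_a$, the functions with $q\notin\sigma_a$ are negative. Hence $K(D,f)=K$.

These strict inequalities survive small perturbations. So we may assume that the $f_q$ and the $g_a$ together form a generic family with pairwise distinct linear parts.

**Step 2: the sweep.** Suppose inductively that $D=\{g_a\le0,\dots,g_d\le0\}$, that $f$ together with $g_a,\dots,g_d$ is generic, and that none of $g_a,\dots,g_d$ shares its linear part with another member of this family. Put $g=g_a$ and $D'=\{g_{a+1}\le0,\dots,g_d\le0\}$. Define
$$\mu(\sigma)=\inf\{g(p):p\in D',\ f_q(p)\le0\text{ for all }q\notin\sigma\}\in[-\infty,\infty].$$
Finite infima of linear programs are attained. So for real $t$,
$$K^t:=K(D'\cap\{g\le t\},f)=\{\sigma:\mu(\sigma)>t\}.$$
Put $K^\infty=K(D',f)=\mu^{-1}(\infty)$. The following claim adapts Wegner's sweeping argument [W].

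*Claim. For every finite value $t$ of $\mu$, the family $\mu^{-1}(t)$ is an interval.*

Let $\mu(\sigma)=t$, attained at $p$. Linear programming duality gives an identity of affine functions
$$g+\sum_{\varphi\in B}\lambda_\varphi\varphi=t,\qquad\lambda_\varphi>0,\tag{4.1}$$
where $B$ is a set of constraints of this program, all vanishing at $p$.

The linear parts of the members of $B$ are independent. Otherwise there would be a rational relation among them, and evaluating at $p$ would give the same relation among their constant terms, contrary to (G2). Hence the $\lambda_\varphi$ are rational. By (G1) and (4.1), $|B|=d$, so $p$ is the unique common zero of $B$.

Taking constant terms in (4.1) gives $t=g(0)+\sum\lambda_\varphi\varphi(0)$. By (G2), the number $t$ determines $B$, and hence $p$. Put
$$\rho=\{q:f_q(p)>0\},\qquad\tau=\{q:f_q\notin B\}.$$
We have shown that $\mu^{-1}(t)\subset[\rho,\tau]$. Conversely, let $\rho\subset\sigma\subset\tau$. Then $p$ is feasible for $\sigma$, and (4.1) shows that $g\ge t$ at every feasible point. This proves the claim.

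**Step 3: removing the inequality $g\le0$.** Let $t_1<\dots<t_e$ be the finite positive values of $\mu$. If there are none, then $K(D',f)=K(D,f)$, and we simply drop $g$. Otherwise put $M=N+e-1$ and choose
$$0<s_1<\dots<s_N<t_1<s_{N+1}<t_2<\dots<s_M<t_e .$$
Let $f'$ consist of $f$ and the functions $g-s_i$, indexed by new vertices $w_i$. Choosing the $s_i$ successively outside countable sets preserves (G2). The inductive hypotheses of Step 2 then hold for $D'$ and $f'$.

Put $s_{M+1}=\infty$ and $L_j=K^{s_{j+1}}$ for $0\le j\le M$. The strongest of the inequalities $g\le s_i$ with $i\notin T$ is $g\le s_{j(T)+1}$. So $K(D',f')$ is exactly the complex $L'$ of Lemma 4.1, with $L_0=K(D,f)$. By the claim, that lemma applies.

The complex $L_0$ is a full subcomplex of $L'$. Since $L_0=\dots=L_{N-1}$, every new minimal non-face contains $w_1,\dots,w_N$. In particular $L'$ has no ghost vertices.

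After $d+1$ such steps, $D=\mathbb R^d$. ∎

### 4.3. Proof of Theorem C

Take $K'=K(\mathbb R^d,f)$ from Proposition 4.2, with vertex set $V'$. As in Gale duality, consider
$$Q=\Bigl\{\lambda\in\mathbb R_{\ge0}^{V'}:\ \sum_q\lambda_qf_q\text{ is the constant function }1\Bigr\}.$$
By Farkas' lemma, $\sigma\in K'$ if and only if some point of $Q$ has $\lambda_q=0$ for all $q\in\sigma$. In particular $Q\neq\varnothing$.

Let $\lambda\in Q$. The linear parts of the $f_q$ with $\lambda_q>0$ satisfy a relation with positive coefficients. By (G1), at least $d+1$ of them are distinct, and they span all linear functions. The span of these $f_q$ also contains $1$, so it is the space of all affine functions.

Consequently, the coordinates vanishing at $\lambda$ have independent differentials on the affine space $\{\sum\lambda_qf_q=1\}$. So $Q$ is a simple pointed polyhedron. Its facets are the sets $\{\lambda_q=0\}$, and their nerve is $K'$.

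Take any $N'\ge N$, and a number $c$ larger than the coordinate sum of every vertex of $Q$. Put
$$P=\Bigl\{(\lambda,\nu)\in Q\times\mathbb R^{N'}_{\ge0}:\ \sum\lambda_q+\sum\nu_i\le c\Bigr\}.$$
This is a polytope. It is simple because the cutting hyperplane contains no vertex of $Q\times\mathbb R_{\ge0}^{N'}$. Let $w$ be the vertex of $K_P$ given by the new facet.

Every nonempty face of $Q\times\mathbb R_{\ge0}^{N'}$ contains a vertex and so meets $P$. Hence deleting $w$ from $K_P$ leaves the join $K'*\Delta^{N'-1}$. Every face not contained in $Q\times0$ is unbounded and so meets the new facet. Hence each minimal non-face containing $w$ contains all vertices of $\Delta^{N'-1}$. This proves (1). The dimension of $P$ tends to infinity with $N'$, while $Y$ stays fixed.

Write $R(K_P)=A\oplus I$, where $A=R(K'*\Delta^{N'-1})$ and $I$ is spanned by the monomials whose multidegree contains $w$. Then $I$ is a dg ideal with $I^2=0$. By Lemma 2.1, the inclusion $R(K')\to A$ is a quasi-isomorphism.

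Let $\int:R(K_P)\to\Bbbk$ be evaluation on the fundamental class in the top degree $n$. It is supported in the full multidegree, so it vanishes on $A$. The formula $x\mapsto(a\mapsto\int xa)$ defines a map of dg $A$-modules $I\to A^\vee$.

Over a field, the Poincaré pairing on $H(A)\oplus H(I)$ is perfect, and both summands are isotropic. So $I\to A^\vee$ is a quasi-isomorphism over every field. It is then one over $\mathbb Z$ as well, since the complexes are free of finite rank. Thus $R(K_P)\simeq\mathcal P_n(A)$.

Finally, a quasi-isomorphism $A_1\to A_2$ of commutative dgas that are free of finite rank gives dga quasi-isomorphisms
$$A_1\oplus A_1^\vee\longleftarrow A_1\oplus A_2^\vee\longrightarrow A_2\oplus A_2^\vee .$$
So $\mathcal P_n$ respects our zigzags. Since $A\simeq\Bbbk\oplus(R^+(K)\times Y)$, statement (2) follows. ∎

## 5. Proof of Theorem A

### 5.1. Combining the orders

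Let $X=\bigsqcup_{r\in S}X_r$. Let $\Lambda_r$ be the exterior algebra, with zero differential, on the $u_q$ for the vertices $q$ of $X$ outside $V_r$. Put $B_r=R^+(X_r)\otimes\Lambda_r$.

**Lemma 5.1.** *We have $R^+(X)\simeq\prod_{r\in S}B_r\times Y_0$ with $Y_0$ trivial, by maps preserving multidegree and weight.*

*Proof.* For a monomial $v_\sigma u_{J\setminus\sigma}\in N(X)$, the nonempty face $\sigma$ lies in a unique $X_r$. Sending the monomial to the same monomial in $B_r$ defines a dga map $N(X)\to\prod B_r$.

The subcomplex $N_0=\bigoplus_rN(X_r)\otimes\Lambda_r$ of $N(X)$ contains all monomials of weight at least two. So it is a dg ideal, and $Y_0=N(X)/N_0$ is trivial. By (2.1), the map $N_0\to\prod B_r$ is a quasi-isomorphism. By the five lemma, so is $N(X)\to\prod B_r\times Y_0$. Now apply (2.1) to $X$. ∎

Let $K=X(s)$ be a multiwedge in which all vertices of $X_r$ have the same multiplicity $s_r\ge l$. In the grading (2.2),
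$$\deg\omega_r=(4r-2)(2s_r-1)+r+2 .$$
Choose the $s_r$ in decreasing order of $r$ so that
$$2s_{r'}-1>\deg\omega_r\qquad\text{whenever }r'<r\text{ and }r,r'\in S.\tag{5.1}$$

Apply Theorem C to $K$ with $N=l+1$. All minimal non-faces of $K_P$ have more than $l$ vertices, so $\mathcal Z_P$ is $l$-connected. By (2.2) and Lemma 5.1, its cochain algebra is quasi-isomorphic to $\mathcal P_n(A)$, where
$$A=\Bbbk\oplus B,\qquad B=\prod_{r\in S}B_r\times Y_1,$$
and $Y_1$ is trivial. The algebra $B$ does not depend on $n$. So we may choose $P$ with
$$n>\deg\omega_r+\max\{i:B^i\ne0\}\qquad\text{for all }r\in S.\tag{5.2}$$

### 5.2. The operations

Put $H_r=H(B_r)$. Contract $B_r$ by the contraction of §3 tensored with the identity of $\Lambda_r$, and use the identity contraction on $Y_1$ and on $\Bbbk$. Proposition 3.3 gives the following property.

$(*)$ *Take inputs in the summands $H_r$ and $Y_1$ of $H(B)$. A tree operation with $k$ leaves vanishes on them unless $k\in S$ and all inputs lie in $H_k$. In that case its value lies in $H_k$.*

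Give $A^\vee$ the transposed contraction. Let $\eta$ be the class dual to $1$, of degree $n$. The positive-degree cohomology of $\mathcal P_n(A)$ is
$$H^+=H(B)\oplus H(B)^\vee\oplus\Bbbk\eta .$$

**Lemma 5.2.** *On $H^+$ the following hold.*

- *The only nonzero products are given by the evaluation pairing of $H(B)$ with $H(B)^\vee$, with values in $\Bbbk\eta$.*
- *If $k\ge3$ and $k\notin S$, then $m_k=0$.*
- *If $r\in S$, then $m_r$ takes values in $H_r\oplus H_r^\vee$.*

*Proof.* We examine each tree with $k$ leaves separately. With no input from $H(A)^\vee$, use $(*)$. With two or more such inputs the value is zero, because $A^\vee$ is a square-zero ideal preserved by the homotopy.

Suppose exactly one input $\varphi$ lies in $H(A)^\vee$. Follow the path from its leaf to the root. Let $z_1,\dots,z_t\in B$ be the elements supplied by the successive side branches. Each lies in the image of $\iota$ or of $h$. The output is the functional on $H(A)$ given by
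$$\beta\longmapsto\pm\varphi\Bigl(\pi\bigl(z_1\,h(z_2\cdots h(z_t\,\iota\beta)\cdots)\bigr)\Bigr).$$
The argument of $\varphi$ is, up to sign, a tree operation with $k$ leaves, applied to $\beta$ and the other $k-1$ inputs. By $(*)$, the restriction of this functional to $H(B)$ is zero if $k\notin S$, and lies in $H_k^\vee$ if $k\in S$.

It remains to take $\beta=1$. If $t\ge2$, the expression vanishes because $h\iota=h^2=0$. If $t=1$, it equals $\pm\varphi(\pi z_1)$. This vanishes for $k\ge3$ because $\pi h=0$, and it is the evaluation pairing for $k=2$. ∎

### 5.3. Conclusion

**Part (3).** The module $H(B)$ is free. If a homogeneous basis has degrees $d_1,\dots,d_e$, then Lemma 5.2 identifies the cohomology ring with that of the connected sum of the manifolds $S^{d_i}\times S^{n-d_i}$.

**Part (1).** Let $k\ge3$ with $k\notin S$. Let $(c_I)$ be a defining system for $(\beta_1,\dots,\beta_k)$ in the transferred $A_\infty$-algebra. All $c_I$ have positive degree.

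By Lemma 5.2, operations of different arities take values in independent summands of $H^+$. So each equation $F_I=0$ holds separately in each arity. For a proper interval $I=[i,j]$, its part of arity $j-i+1$ reads
$$m_{j-i+1}(\beta_i,\dots,\beta_j)=0 .$$
Hence setting $c'_{\{i\}}=\beta_i$ and $c'_I=0$ for $|I|\ge2$ gives another defining system. Its value is $\pm m_k(\beta_1,\dots,\beta_k)=0$.

**Part (2).** Let $r\in S$. Regard the classes $\alpha_1,\dots,\alpha_r,\omega_r$ of Proposition 3.4 as elements of $H_r$. By $(*)$, setting $c_{\{i\}}=\alpha_i$ and $c_I=0$ for $|I|\ge2$ gives a defining system. Its value is $\pm\omega_r\ne0$.

For any other defining system, the term of arity $r$ in $F_{[r]}$ is the same. By Lemma 5.2, the remaining terms lie in
$$\Bbbk\eta\ \oplus\bigoplus_{r'\in S,\ r'<r}\bigl(H_{r'}\oplus H_{r'}^\vee\bigr).$$
The module $H_{r'}$ lives in degrees at least $2s_{r'}-1$. So by (5.1) and (5.2), the displayed module is zero in degree $\deg\omega_r$.

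Thus $\langle\alpha_1,\dots,\alpha_r\rangle$ consists of a single nonzero class. This class is indecomposable, because all products of positive-degree classes lie in $\Bbbk\eta$. ∎
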